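\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rt}{\mathrm{rt}}

\title{The exact rate of hitting-time mixing\\ for star and random transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stop the star transposition shuffle on $\Sn_n$ at the first time $\tau$ by which all cards below the top have been selected. Jain and Nestoridi showed that the stopped deck is within $\exp(-(\log n)^{1/2+o(1)})$ of uniform in total variation. We compute this distance exactly for every $n\ge2$. It satisfies
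\[
\frac1n\le \dtv(\cL(Y_\tau),U_{\Sn_n})\le\frac3{en},
\]
and the upper bound is asymptotically attained. The proof rests on the Goulden--Jackson count of transitive star factorizations. It also gives, at every deterministic time, the order of the distance to uniform conditional on the untouched set. By a different method we find the sharp rate in the hitting-time theorem of Jain and Sawhney for random transpositions, namely $(0.6100\ldots+o(1))(\log n)/n$.
\end{abstract}

\section{Introduction}

For many card shuffles, the last obstacle to mixing is a card that has never been moved. Cutoff theorems \cite{DS,Dia} and limit profiles \cite{Tey,Nes,Tey26} express this at deterministic times. A hitting-time theorem says more: the deck is nearly uniform at the very step when the obstacle disappears.

The first such theorem for a transposition shuffle is due to Jain and Sawhney \cite{JS}, who settled a conjecture of Berestycki on random transpositions. Jain and Nestoridi \cite{JN} treated star transpositions. Both papers bound the distance to uniform by $\exp(-(\log n)^{1/2+o(1)})$. Shang, Shen, Zeng and Zhang \cite{SSZZ} obtained $\exp(-(\log\log n)^{1/2+o(1)})$ for random $k$-cycles with $k=o(n/(\log n)^4)$. These proofs approximate the walk at a fixed time shortly before cutoff and then run a marking procedure. The error is dominated by the probability that all cards have been touched before the marking starts. To our knowledge, no polynomial bound was known for any of these shuffles.

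In this paper we determine the true rate for both transposition shuffles. We use no marking procedure, and instead compute the law of the stopped walk directly. Although the two shuffles have the same limit profile, their hitting-time rates differ by a factor of order $\log n$.

\subsection{Star transposition shuffle}

A permutation $\sigma\in\Sn_n$ records that card $\sigma(i)$ is in position $i\in[n]$. With $I_1,I_2,\ldots$ independent and uniform on $[n]$, the star transposition shuffle is
\[
Y_0=\mathrm{id},\qquad Y_s=Y_{s-1}(1\ I_s).
\]
Its touched set and its hitting time are
\[
A_s:=\{1,I_1,\ldots,I_s\},\qquad \tau:=\min\{s:A_s=[n]\}.
\]
We write $\cL(\cdot)$ for a law and $\dtv(\mu,\mu')=\frac12\sum_\sigma|\mu(\sigma)-\mu'(\sigma)|$. For $A\subseteq[n]$, the group $\Sn_A$ consists of the permutations fixing every point outside $A$, and $U_{\Sn_A}$ is its uniform measure.

Flatto, Odlyzko and Wales \cite{FOW} diagonalized this walk, Diaconis \cite{Dia} proved cutoff at $n\log n$, and Nestoridi \cite{Nes} found the limit profile. Separately, combinatorialists have counted the ways of writing a permutation as a product of star transpositions in which every generator occurs. After work of Pak \cite{Pak} and of Irving and Rattan \cite{IR} on shortest products, Goulden and Jackson \cite{GJ} gave a formula for all lengths. F\'eray \cite{Fer} rederived it from a result of Lascoux and Thibon \cite{LT}. Our starting point is that the condition ``every generator occurs'' is the event $\{\tau\le s\}$.

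\subsection{Random transposition shuffle}

Let $I_1,I_1',I_2,I_2',\ldots$ be independent and uniform on $[n]$. The random transposition shuffle and its hitting time are
\[
X_0=\mathrm{id},\qquad X_s=X_{s-1}(I_s\ I_s'),\qquad
\tau_\rt:=\min\{s:\{I_1,I_1',\ldots,I_s,I_s'\}=[n]\}.
\]
As in \cite{JS}, a step with $I_s=I_s'$ touches that index. Cutoff at $\frac12n\log n$ is due to Diaconis and Shahshahani \cite{DS}, and the limit profile to Teyssier \cite{Tey}.

\subsection{Main results}

Our first theorem replaces the main estimate of \cite{JN} by an identity.

\begin{thm}\label{thm:star}
For every $n\ge2$, the distance $\Delta_n:=\dtv(\cL(Y_\tau),U_{\Sn_n})$ is
\begin{equation}\label{eq:exact}
\Delta_n=\frac{n-1}{n}\sum_{j=0}^{n-1}\frac{(-1)^j(j-1)^2}{j!\,(n-1+j)}+\frac{(-1)^n(n-2)}{2(2n-3)\,(n-1)!}.
\end{equation}
Moreover,
\[
\frac1n\le\Delta_n\le\frac3{en}\quad\text{for all }n\ge2,
\qquad\text{and}\qquad
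\Delta_n=\frac3{en}-\frac1{en^3}+O(n^{-4}).
\]
\end{thm}

A key step in \cite{JN} shows that, given a small untouched set, the rest of the deck is within $n^{-1/2+o(1)}$ of uniform, at times within about $\frac12n\log\log n$ of $n\log n$. We obtain the correct order for all times and all sets.

\begin{thm}\label{thm:sufficient}
Let $1\in A\subseteq[n]$ with $m:=|A|\ge2$, and let $s\ge m-1$. Then
\[
\frac1{100}\Bigl(1-\frac1m\Bigr)^s\le\dtv\bigl(\cL(Y_s\mid A_s=A),U_{\Sn_A}\bigr)\le6\Bigl(1-\frac1m\Bigr)^s.
\]
\end{thm}

Thus the touched cards are asymptotically uniform exactly when $s/m\to\infty$. One consequence is that $\tau$ is nearly a strong stationary time.

\begin{cor}\label{cor:joint}
For $n\ge3$, we have $1/n\le\dtv\bigl(\cL(Y_\tau,\tau),\,U_{\Sn_n}\otimes\cL(\tau)\bigr)\le10/n$.
\end{cor}

For another consequence, recall the following measure $\nu^\gamma$ from \cite{JS}. Draw $M\sim\Pois(\gamma)$ conditioned on $M\le n$, choose a uniform $M$-subset of $[n]$, and take a uniform permutation among those fixing each point of that subset.

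\begin{cor}\label{cor:fixed}
For all $n\ge2$ and $s\ge0$, with $\gamma=ne^{-s/n}$,
\[
\dtv(\cL(Y_s),\nu^\gamma)\le10\,(1+s/n)\,e^{-s/n}.
\]
\end{cor}

In the window of \cite{JN}, this improves their deterministic-time error from $n^{-1/2+o(1)}$ to $n^{-1+o(1)}$.

Our last theorem concerns random transpositions. Let $f_i(\sigma)$ be the number of $i$-cycles of $\sigma$, and let $H_n=\sum_{i\le n}1/i$. Densities and $L^p$ norms on a symmetric group always refer to its uniform probability measure.

\begin{thm}\label{thm:rt}
The density of $X_{\tau_\rt}$ is within $n^{-3/2+o(1)}$ in $L^1$ of
\begin{equation}\label{eq:rt-density}
1-\frac{H_n+2}{2n}\,(f_1-1)+\frac{H_n-1}{n}\,(2f_2-1).
\end{equation}
Consequently,
\[
\dtv(\cL(X_{\tau_\rt}),U_{\Sn_n})=C_\rt\frac{\log n}{n}+O\Bigl(\frac1n\Bigr),
\qquad C_\rt:=\frac14\,\bbE|4Z_2-Z_1-1|=0.6100\ldots,
\]
where $Z_1\sim\Pois(1)$ and $Z_2\sim\Pois(1/2)$ are independent.
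\end{thm}

Sections~\ref{sec:law}--\ref{sec:star} treat the star shuffle. Section~\ref{sec:rt} proves Theorem~\ref{thm:rt}. It starts from the inclusion--exclusion over untouched sets used in \cite{JS}, and its new ingredient is a bound that captures the cancellation in that sum.

\section{Deterministic-time law of the star transposition walk}\label{sec:law}

We first collect standard facts about characters. We then rewrite the Goulden--Jackson formula in terms of hook characters, and read off the law of $Y_s$ given $A_s$.

\subsection{Representation-theoretic preliminaries}

See \cite{Sag,OV} for the following. For $\lambda\vdash n$, let $\chi_\lambda$ be the irreducible character and $d_\lambda$ its degree. The $\chi_\lambda$ are orthonormal in $L^2$. For $\mu\vdash m\le n$, let $d_{\lambda/\mu}$ count the standard tableaux of shape $\lambda/\mu$. The branching rule reads
\begin{equation}\label{eq:branch}
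\chi_\lambda|_{\Sn_m}=\sum_{\mu\vdash m}d_{\lambda/\mu}\chi_\mu,\qquad
\Ind_{\Sn_m}^{\Sn_n}\chi_\mu=\sum_{\lambda\vdash n}d_{\lambda/\mu}\chi_\lambda.
\end{equation}
The box in row $a$ and column $b$ has content $c(\square)=b-a$, and $c(\mu)$ is the sum of the contents of $\mu$. The Jucys--Murphy elements $J_i=\sum_{a<i}(a\ i)$ commute. A symmetric function of $J_1,\ldots,J_m$ acts in the representation $\mu$ as the scalar obtained by evaluating it at the contents of $\mu$. In particular, the sum of all transpositions acts as $c(\mu)$.

For a permutation $\pi$ of an $m$-element set, define
\[
D_\pi(q):=\frac1{1-q}\prod_{C\text{ cycle of }\pi}(1-q^{|C|}).
\]
This is $\det(1-q\pi)$ in the standard representation, whose exterior powers are the irreducible hook representations. Writing $\psi_j:=\chi_{(m-j,1^j)}$, we therefore have
\begin{equation}\label{eq:hooks}
D_\pi(q)=\sum_{j=0}^{m-1}(-q)^j\psi_j(\pi),\qquad\psi_0=1,\quad\psi_1=f_1-1.
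\end{equation}

\subsection{Transitive star factorizations}

Let $1\in A$, $|A|=m$ and $\pi\in\Sn_A$, viewed as a permutation of $A$. Let $N_r(\pi)$ count the words $(i_1,\ldots,i_r)$ over $A\setminus\{1\}$ that use every letter and satisfy $(1\ i_1)\cdots(1\ i_r)=\pi$.

\begin{lem}[{\cite[Theorem 1.1]{GJ}}, in the form given in \cite{Fer}]\label{lem:GJ}
We have
\[
\sum_{r\ge0}N_r(\pi)\frac{t^r}{r!}=\frac1{m!}\Bigl(2\sinh\frac t2\Bigr)^{m-2}\prod_{C\text{ cycle of }\pi}2\sinh\frac{|C|t}2.
\]
\end{lem}

Since $2\sinh(kt/2)=e^{kt/2}(1-e^{-kt})$ and the cycle lengths sum to $m$, this says that
\begin{equation}\label{eq:GJ}
\sum_{r\ge0}N_r(\pi)\frac{t^r}{r!}=\frac1{m!}(e^t-1)^{m-1}D_\pi(e^{-t}).
\end{equation}

\subsection{The conditional law}

The next proposition gives the conditional law exactly, together with the coefficient bounds that we need.

\begin{prop}\label{prop:conditional}
Let $A,m,s$ be as in Theorem~\ref{thm:sufficient}. Put $p=s-m+1$ and $V=1+\xi_1+\cdots+\xi_{m-1}$, where the $\xi_i$ are independent and uniform on $[0,1]$. Given $A_s=A$, the density of $Y_s$ on $\Sn_A$ is
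\[
h=1+\sum_{j=1}^{m-1}(-1)^jr_j\psi_j,\qquad r_j:=\frac{\bbE(V-j)^p}{\bbE V^p}.
\]
With $\eta=(1-1/m)^s$ and $\delta=(1-1/m)^p$, we have
\[
\eta\le r_1\le\delta\le e\eta,\qquad |r_j|\le\delta^j+\delta^{m+1-j}\quad(2\le j\le m-1).
\]
\end{prop}

\begin{proof}
Given $A_s=A$, the word $(I_1,\ldots,I_s)$ is uniform among the words in $A^s$ that use every letter of $A\setminus\{1\}$. The letter $1$ does not change the product, so allowing it multiplies \eqref{eq:GJ} by $e^t$. By \eqref{eq:hooks}, the number of such words with product $\pi$ is $\frac1{m!}\sum_j(-1)^ju_j\psi_j(\pi)$, where
\[
u_j=s!\,[t^s]\,e^{(1-j)t}(e^t-1)^{m-1}=s!\,[t^s]\,t^{m-1}\,\bbE e^{t(V-j)}=\frac{s!}{p!}\,\bbE(V-j)^p.
\]
The total number of such words is $u_0$, and the formula for $h$ follows.

For $p=0$ we have $r_j=\delta=1$, so the upper bounds hold. Let $p\ge1$. Since $1\le V\le m$, we have $(V-j)_+\le(1-j/m)V\le(1-1/m)^jV$ for $1\le j\le m$. Thus $\bbE(V-j)_+^p\le\delta^j\,\bbE V^p$, and in particular $r_1\le\delta$. Since $m+1-V$ has the law of $V$, we also get $\bbE(j-V)_+^p\le\delta^{m+1-j}\,\bbE V^p$. This bounds $|r_j|$. Next, $\delta/\eta=(1+\frac1{m-1})^{m-1}\le e$.

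Finally, $u_1$ counts the words above that avoid the letter $1$. Take a uniform word in $A^s$ and replace each $1$ by an independent uniform letter of $A\setminus\{1\}$. The result is uniform on $(A\setminus\{1\})^s$, and no letter of $A\setminus\{1\}$ is lost. Hence $u_1/(m-1)^s\ge u_0/m^s$, that is, $r_1\ge\eta$.
\end{proof}

\section{Untouched sets as a sufficient statistic at all times}\label{sec:sufficient}

We now deduce Theorem~\ref{thm:sufficient} by isolating the term $j=1$ of Proposition~\ref{prop:conditional}. The two corollaries then follow by averaging.

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
Let $d=\frac12\|h-1\|_1$. We have $\|\psi_j\|_1\le\|\psi_j\|_2=1$. Also, $\frac12\|\psi_1\|_1$ is the proportion of derangements in $\Sn_m$, which lies in $[\frac13,\frac12]$. So for $\delta<1$,
\[
\frac\eta3-\frac{\delta^2}{1-\delta}\le d\le\frac\delta2+\frac{\delta^2}{1-\delta}.
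\]
If $\delta\le\frac12$, this gives $d\le2\delta$, and otherwise $d\le1\le2\delta$. Hence $d\le2e\eta\le6\eta$.

If $\eta\le1/50$, then $\delta\le e\eta$ gives $\delta^2/(1-\delta)\le\eta/6$, so $d\ge\eta/6$. If $\eta>1/50$, use orthonormality, $\|f_1\|_2^2=2$ and $(1-h)_+\le1$ to get
\[
\eta\le r_1=\langle1-h,f_1\rangle\le\|(1-h)_+\|_2\,\|f_1\|_2\le\sqrt{2d}.
\]
Then $d\ge\eta^2/2\ge\eta/100$.
\end{proof}

To pass to the hitting time, we undo the last step. If $\sigma(1)=\ell\ne1$, then $\sigma\,(1\ \ell)$ fixes $\ell$. We write $\sigma^\flat$ for its restriction to $[n]\setminus\{\ell\}$. The map $\sigma\mapsto(\ell,\sigma^\flat)$ is a bijection from $\{\sigma:\sigma(1)\ne1\}$ to the pairs consisting of $\ell\in\{2,\ldots,n\}$ and a permutation of $[n]\setminus\{\ell\}$. It sends $Y_\tau$ to $(I_\tau,Y_{\tau-1})$. In particular,
\begin{equation}\label{eq:top}
Y_\tau(1)\ne1,\qquad\text{so}\qquad\Delta_n\ge1/n.
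\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:joint}]
The lower bound follows from \eqref{eq:top}. Given $\tau=s$, the index $I_s$ is uniform on $\{2,\ldots,n\}$. Given also $I_s=\ell$, the law of $Y_{s-1}$ is $\cL(Y_{s-1}\mid A_{s-1}=[n]\setminus\{\ell\})$. Theorem~\ref{thm:sufficient} and the bijection above give
\[
\dtv(\cL(Y_\tau\mid\tau=s),U_{\Sn_n})\le\frac1n+6\Bigl(1-\frac1n\Bigr)^{s-1}.
\]
The time $\tau$ is a sum of independent geometric variables with parameters $i/n$, $1\le i<n$. Therefore
\[
\bbE\Bigl(1-\frac1n\Bigr)^\tau=\prod_{i=1}^{n-1}\frac{i(n-1)}{i(n-1)+n}\le\prod_{i=1}^{n-1}\frac i{i+1}=\frac1n.
\]
Averaging over $s$ bounds the distance by $1/n+6/(n-1)\le10/n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Put $q=e^{-s/n}$, $b=(1-1/n)^s\le q$ and $W=n-|A_s|$. By Theorem~\ref{thm:sufficient}, replacing $Y_s$ by a uniform element of $\Sn_{A_s}$ costs at most $6q$ in total variation. Given $W$, the untouched set is a uniform $W$-subset of $\{2,\ldots,n\}$. Replacing it by a uniform $W$-subset of $[n]$ costs at most $\bbE W/n\le q$.

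Indicators of empty boxes are negatively related, so \cite[Corollary 2.C.2]{BHJ} gives
\[
\dtv(\cL(W),\Pois(\bbE W))\le1-\frac{\operatorname{Var}W}{\bbE W}
=(n-1)b-(n-2)b\Bigl(1-\frac1{(n-1)^2}\Bigr)^s\le(1+s/n)q.
\]
Since $b\ge qe^{-s/n^2}$, we have $0\le\gamma-\bbE W\le(1+s/n)q$, and this bounds the cost of changing the Poisson mean to $\gamma$. Conditioning on $M\le n$ costs at most $\gamma/n=q$, by Markov's inequality. The five errors sum to at most $10(1+s/n)q$.
\end{proof}

\section{Hitting-time mixing for star transpositions}\label{sec:star}

We first integrate \eqref{eq:GJ} to obtain the law of $Y_\tau$. We then identify the set on which its density exceeds $1$, and compute the mass of that set. Throughout this section $m=n-1$, and $Q$ is a random variable with density $m(1-q)^{m-1}$ on $[0,1]$. Thus
\[
\bbE Q=\frac1n,\qquad\bbE Q^2=\frac2{n(n+1)},\qquad\bbE(1-Q)^j=\frac m{m+j}.
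\]

\begin{prop}\label{prop:stopped}
The density $h_\tau$ of $Y_\tau$ vanishes when $\sigma(1)=1$, and otherwise
\[
h_\tau(\sigma)=\frac n{n-1}\,\bbE D_{\sigma^\flat}(Q).
\]
Moreover, $\{h_\tau>1\}$ is exactly the set $\mathcal E:=\{\sigma:\sigma(1)\ne1,\ f_1(\sigma^\flat)\le1\}$.
\end{prop}

\begin{proof}
Deleting the steps with $I_s=1$ does not change $Y_\tau$, and the remaining indices are independent and uniform on $m$ letters. We have $Y_\tau=\sigma$ exactly when, for some $r$, the first $r$ remaining indices form a word counted by $N_r(\sigma^\flat)$ and the next one is $\sigma(1)$. These events are disjoint. By \eqref{eq:GJ} and the substitution $q=e^{-t}$,
\[
\bbP(Y_\tau=\sigma)=\sum_r\frac{N_r(\sigma^\flat)}{m^{r+1}}
=\int_0^\infty e^{-mt}\sum_rN_r(\sigma^\flat)\frac{t^r}{r!}\,dt
=\frac1{m!}\int_0^1(1-q)^{m-1}D_{\sigma^\flat}(q)\,dq.
\]
This is the stated formula.

If $f_1(\sigma^\flat)\ge2$, then $D_{\sigma^\flat}(q)\le1-q$ on $[0,1]$, so $h_\tau(\sigma)\le1$. If $f_1(\sigma^\flat)\le1$, then
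\[
D_{\sigma^\flat}(q)\ge\prod_{|C|\ge2}(1-q^{|C|})\ge1-\frac m2q^2.
\]
Hence $\bbE D_{\sigma^\flat}(Q)\ge1-\frac{n-1}{n(n+1)}>1-\frac1n$, and $h_\tau(\sigma)>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Define
\[
G_k(q):=\frac1{k!}\sum_{\pi\in\Sn_k,\ f_1(\pi)\le1}D_\pi(q).
\]
Since $D_\pi(0)=1$, Proposition~\ref{prop:stopped} gives
\begin{equation}\label{eq:G}
\Delta_n=\bbP(Y_\tau\in\mathcal E)-U_{\Sn_n}(\mathcal E)=\bbE G_m(Q)-\frac m{m+1}G_m(0).
\end{equation}

\smallskip\noindent\emph{The exact formula.}
Put $w=1-q$. The exponential formula for permutations yields
\[
\sum_{k\ge0}\frac{z^k}{k!}\sum_{\pi\in\Sn_k}u^{f_1(\pi)}\prod_C(1-q^{|C|})=\frac{1-qz}{1-z}\,e^{(u-1)wz}.
\]
Adding the coefficients of $u^0$ and $u^1$ and dividing by $w$, we obtain
\[
\sum_{k\ge0}G_k(q)z^k=\Bigl(\frac1{1-z}+\frac qw\Bigr)(1+wz)e^{-wz}.
\]
With $b_j=(-1)^j(1-j)/j!$, it follows that $G_m(q)=\sum_{j=0}^mb_jw^j+b_mqw^{m-1}$. Since $\bbE[Q(1-Q)^{m-1}]=\frac1{2(2m-1)}$, equation \eqref{eq:G} becomes
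\[
\Delta_n=\sum_{j=0}^mb_j\Bigl(\frac m{m+j}-\frac m{m+1}\Bigr)+\frac{b_m}{2(2m-1)},
\]
which is \eqref{eq:exact}.

\smallskip\noindent\emph{The bounds.}
Let $\Psi(w)=\sum_{j\ge0}(-w)^j(j-1)^2/j!=(1+w+w^2)e^{-w}$, so that $\Psi'(w)=w(1-w)e^{-w}$. Extend the sum in \eqref{eq:exact} to infinity and integrate by parts:
\begin{equation}\label{eq:integral}
n\Delta_n=\int_0^1mw^{m-1}\Psi(w)\,dw+R_n=\frac3e-\int_0^1w^n(1-w)e^{-w}\,dw+R_n,
\end{equation}
where
\[
R_n=-m\sum_{j>m}\frac{(-1)^j(j-1)^2}{j!\,(m+j)}+\frac{(-1)^{m+1}(m^2-1)}{2(2m-1)\,m!}.
\]
For $n\ge3$, the series alternates with decreasing terms. The two summands of $R_n$ thus have opposite signs, and each has absolute value at most $m/(2\,m!)$. So $|R_n|\le1/(2(n-2)!)$.

The last integral in \eqref{eq:integral} equals $e^{-1}n^{-2}+O(n^{-3})$, which gives the expansion of $\Delta_n$. It is also at least $1/(e(n+1)(n+2))$, which exceeds $|R_n|$ for $n\ge7$. For $n=2,\ldots,6$, formula \eqref{eq:exact} gives
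\[
n\Delta_n=1,\quad1,\quad\tfrac{11}{10},\quad\tfrac{23}{21},\quad\tfrac{551}{504},
\]
all smaller than $3/e=1.1036\ldots$. The lower bound is \eqref{eq:top}.
\end{proof}

\section{Hitting-time mixing for random transpositions}\label{sec:rt}

The proof of Theorem~\ref{thm:rt} has four steps. We expand the law of the walk, on the event that all cards have been touched, by inclusion--exclusion. We truncate this expansion to partitions with a long first row. We show that the coefficient of $\chi_\lambda$ gains a factor $n^{-1/2+o(1)}$ for each box below the first row. Finally, we integrate over time.

\subsection{Continuous-time set-up}

Let each ordered pair in $[n]^2$ ring at rate $1/(2n)$, and apply the corresponding transposition when it rings. Call the walk $X(t)$, and let $T$ be the first time by which all indices have been touched. Then $X(T)$ has the law of $X_{\tau_\rt}$. Set
\[
t_0=\log\frac n{3\log n},\quad t_1=3\log n,\quad K=\lceil(\log n)^3\rceil,\quad
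\varepsilon=\frac{\log n}n,\quad\beta=\frac tn,\quad\gamma=ne^{-t}.
\]
From now on $n$ is large, all estimates are uniform in $t\in[t_0,t_1]$, and $C$ is an absolute constant that may change between occurrences. Note that $\beta\le3\varepsilon$ and $\gamma\le3\log n$.

The probability that no index outside a given $r$-set has been touched by time $t$ is
\[
w(r):=e^{-\beta(n^2-r^2)/2}.
\]
Let $W_N$ count the indices of $[N]$ that belong to no pair in $[N]^2$ that has rung by time $t$. If $N-j\ge n-3K$, then
\begin{equation}\label{eq:moments}
\bbE\binom{W_N}j=\binom Nj\frac{w(N-j)}{w(N)}=\bigl(1+O(n^{-1+o(1)})\bigr)\frac{\gamma^j}{j!}\le\frac{2\gamma^j}{j!}.
\end{equation}

\begin{lem}\label{lem:cover}
For $n-2\le N\le n$, we have $\bbP(W_N=0)=(1+O(n^{-1/2+o(1)}))e^{-\gamma}$. Moreover, $\bbP(T\notin(t_0,t_1])=O(n^{-2})$.
\end{lem}

\begin{proof}
Each ring in $[N]^2$ supplies two independent uniform samples from $[N]$. The number of samples is twice a Poisson variable and has mean $Nt+O(\log n)$. Put $\zeta=n^{-1/2}(\log n)^2$. By Chernoff's bound, except with probability $n^{-\omega(1)}$, this number lies between two independent Poisson variables with means $N(t-\zeta)$ and $N(t+\zeta)$. A $\Pois(Nu)$ number of samples covers $[N]$ with probability $(1-e^{-u})^N$. For $u=t\pm\zeta$, this is $\exp(-\gamma(1+O(\zeta)))$. Since $e^{-\gamma}\ge n^{-3}$, the first claim follows. It gives $\bbP(T\le t_0)=O(n^{-3})$, while \eqref{eq:moments} with $j=1$ gives $\bbP(T>t_1)=O(n^{-2})$.
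\end{proof}

\subsection{Reduction to partitions with a long first row}

Condition on the event that no index outside a given $m$-set $B$ has been touched. The density of $X(t)$ on $\Sn_B\cong\Sn_m$ is then
\[
p_m=\sum_{\mu\vdash m}d_\mu\,e^{-\beta(\binom m2-c(\mu))}\chi_\mu.
\]
Write $y=m-\mu_1$. From $c(\mu)\le\sum_i\binom{\mu_i}2$ and $d_\mu\le\binom myd_{(\mu_2,\mu_3,\ldots)}$, we get
\begin{equation}\label{eq:DS}
\binom m2-c(\mu)\ge\frac{m^2-\sum_i\mu_i^2}2\ge\max\Bigl\{y(m-y),\frac{my}2\Bigr\},
\qquad\sum_{\mu_1=m-y}d_\mu^2\le\frac{m^{2y}}{y!}.
\end{equation}
The next lemma is a variant of the tail estimate of \cite{DS}.

\begin{lem}\label{lem:tail}
If $n-K\le m\le n$ and $K\le K'\le2K$, then the terms of $p_m$ with $y>K'$ sum to a function of $L^1$ norm $n^{-\omega(1)}$.
\end{lem}

\begin{proof}
Consider the lazy walk on $\Sn_m$ that applies each transposition with probability $m^{-2}$. Its eigenvalues are $\rho_\mu=1-m^{-2}(\binom m2-c(\mu))\in[0,1]$, and its density after $s$ steps is $p^{(s)}=\sum_\mu d_\mu\rho_\mu^s\chi_\mu$. We have $p_m=\bbE p^{(S)}$ with $S\sim\Pois(\beta m^2)$.

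Put $u=y/m$. By \eqref{eq:DS}, $\rho_\mu^2\le e^{-2u(1-u)}$ and $\rho_\mu^2\le e^{-u-u^2/4}$. Using the first bound for $u\le0.4$ and the second for $u\ge0.4$, we get $\rho_\mu^2\le e^{-1.1u}$ for all $\mu$.

Let $s\ge s_0:=m(t_0-1)$, so that $e^{-s/m}\le L/m$ with $L=9\log n$. For $y>K$,
\[
\sum_{\mu_1=m-y}d_\mu^2\rho_\mu^{2s}\le
\begin{cases}
\dfrac{m^{2y}}{y!}\,(L/m)^{2y(1-u)}\le\dfrac{(eL)^{2y}}{y!},&y\le m/\log m,\\[2mm]
(em\log m)^y\,(L/m)^{1.1y},&y>m/\log m.
\end{cases}
\]
Both bounds are at most $2^{-y}$. So the tail of $p^{(s)}$ has $L^2$ norm at most $2^{-K/2}$.

For $s<s_0$, the tail has $L^1$ norm at most $1+(\sum_{y\le2K}m^{2y}/y!)^{1/2}\le n^{3K}$. Since $s_0+m/2\le\bbE S\le3n\log n$, we have $\bbP(S<s_0)\le e^{-\Omega(n/\log n)}$. Averaging over $S$ completes the proof.
\end{proof}

Let $g_t(\sigma):=n!\,\bbP(X(t)=\sigma,\ T\le t)$. For $\alpha\vdash x$, define
\[
\varphi_z(c):=e^{\beta(c-1/2)}\frac{z-c}{z+1-c},\qquad
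\Phi_\alpha(z):=\frac1{d_\alpha}\sum_{y=0}^x(-1)^{x-y}\binom xy\sum_{\kappa\vdash y}d_{\alpha/\kappa}\,d_\kappa\prod_{\square\in\kappa}\varphi_z(c(\square)).
\]

\begin{lem}\label{lem:expansion}
We have $\bigl\|g_t-\sum_{\lambda_1\ge n-2K}a_\lambda(t)\chi_\lambda\bigr\|_1=n^{-\omega(1)}$, where, for $\lambda=(N,\alpha)$ with $\alpha\vdash x$ and $N=n-x$,
\begin{equation}\label{eq:a}
a_\lambda(t):=\binom nxd_\alpha\sum_{j=0}^{2K-x}(-1)^j\binom Njw(N-j)\,\Phi_\alpha(N-j).
\end{equation}
\end{lem}

\begin{proof}
Write $m=n-k$. Inducing a class function $f$ from $\Sn_m$ to $\Sn_n$ gives $k!$ times the sum of its copies on the subgroups $\Sn_B$, $|B|=m$, each extended by zero. In particular, $\|\Ind f\|_1\le\|f\|_1$. Inclusion--exclusion over sets of untouched indices gives
\[
g_t=\sum_k(-1)^k\binom nkw(m)\Ind p_m.
\]
By Bonferroni's inequality and \eqref{eq:moments}, stopping this sum at $k=K$ changes it by at most $\bbE\binom{W_n}{K+1}=n^{-\omega(1)}$ in $L^1$.

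Now let $\tilde p_m$ be the part of $p_m$ with $\mu_1\ge n-2K$. For $k\le K$, Lemma~\ref{lem:tail} lets us replace $p_m$ by $\tilde p_m$, because the weights $\binom nkw(m)$ sum to at most $2e^\gamma\le2n^3$. For $K<k\le2K$, the bounds \eqref{eq:DS} give $\|\tilde p_m\|_2^2\le\sum_y2\gamma^{2y}/y!=2e^{\gamma^2}$, and the weights sum to at most $e^{-K}$. Hence $g_t$ is within $n^{-\omega(1)}$ in $L^1$ of
\[
\sum_{k\le2K}(-1)^k\binom nkw(m)\Ind\tilde p_m.
\]

We extract the coefficient of $\chi_\lambda$ using \eqref{eq:branch}. The contributing partitions are $\mu=(r,\kappa)$, where $r=N-j$, $0\le j\le2K-x$ and $\kappa\subseteq\alpha$. If $\kappa\vdash y$, then $m=r+y$ and $k=j+x-y$. Since $r>\alpha_1$, the first row of $\lambda/\mu$ is disconnected from the other rows. This and the hook-length formula give
\[
d_{\lambda/\mu}=\binom kjd_{\alpha/\kappa},\qquad
d_\mu=\binom myd_\kappa\prod_{\square\in\kappa}\frac{r-c(\square)}{r+1-c(\square)}.
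\]
Also $c(\mu)=\binom r2+c(\kappa)-y$, so
\[
w(m)\,e^{-\beta(\binom m2-c(\mu))}=w(r)\,e^{\beta(c(\kappa)-y/2)}.
\]
Finally, $\binom nk\binom kj\binom my=\binom nx\binom Nj\binom xy$. Multiplying these identities and summing gives \eqref{eq:a}.
\end{proof}

\subsection{Cancellation in the coefficients}

Formula \eqref{eq:a} contains two alternating sums. We begin with the inner one, $\Phi_\alpha$. The device of recording which indices a Jucys--Murphy monomial involves comes from the theory of partial permutations \cite{IK,Fer}.

\begin{lem}\label{lem:cancel}
For $1\le x\le2K$ and $\alpha\vdash x$, the function $\Phi_\alpha$ is holomorphic on the disc $|z-n|\le n/2$ and satisfies $|\Phi_\alpha(z)|\le M_x:=(C\varepsilon x)^{x/2}$ there.
\end{lem}

\begin{proof}
For such $z$ and complex $|c|\le1/\varepsilon$, we have $|z+1-c|\ge n/4$. So $\varphi_z(c)$ is holomorphic and bounded by an absolute constant. Write $\varphi_z(c)=1+\sum_{l\ge0}v_lc^l$. Then $|v_0|\le C\varepsilon$ by inspection, and $|v_l|\le C\varepsilon^l$ for $l\ge1$ by Cauchy's estimate.

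For $B\subseteq[x]$, put
\[
F_B:=\prod_{i\in B}\varphi_z\Bigl(\sum_{a\in B,\ a<i}(a\ i)\Bigr)\in\mathbb C[\Sn_B].
\]
This acts in the representation $\kappa\vdash|B|$ as the scalar $\prod_{\square\in\kappa}\varphi_z(c(\square))$. Therefore, by \eqref{eq:branch},
\[
\Phi_\alpha(z)=\frac1{d_\alpha}\,\chi_\alpha\Bigl(\sum_{B\subseteq[x]}(-1)^{x-|B|}F_B\Bigr).
\]

Expand $F_{[x]}$, with its factors in increasing order of $i$. The expansion converges absolutely because $\varepsilon x<1$. In each term, an index $i$ is either \emph{inactive} and contributes $1$, or \emph{active} and contributes $v_{l_i}(a_1\ i)\cdots(a_{l_i}\ i)$, where $l_i\ge0$ and all letters $a_1,\ldots,a_{l_i}$ are smaller than $i$. The \emph{support} of the term consists of its active indices and all their letters.

Then $F_B$ is the sum of the terms whose support lies in $B$. So the alternating sum keeps exactly the terms with support $[x]$. Each of these satisfies $\sum_{i\text{ active}}(l_i+1)\ge x$. Since $|\chi_\alpha|\le d_\alpha$ on permutations, for every $R\ge1$ we obtain
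\[
|\Phi_\alpha(z)|\le R^{-x}\Bigl(1+\sum_{l\ge0}|v_l|\,x^lR^{l+1}\Bigr)^x.
\]
Take $R=(\varepsilon x)^{-1/2}\ge2$. The term $l=0$ is at most $C\sqrt\varepsilon$, and each term $l\ge1$ is at most $CR^{1-l}$. The bracket is therefore bounded by an absolute constant.
\end{proof}

We handle the outer sum by reading it as the expectation of a finite difference.

\begin{prop}\label{prop:coefficients}
For $1\le x\le2K$,
\begin{equation}\label{eq:levels}
\sum_{\lambda_1=n-x}a_\lambda(t)^2\le\Bigl(\frac{C(\log n)^3}n\Bigr)^x.
\end{equation}
Moreover, up to additive errors $O(n^{-3/2+o(1)})$,
\begin{equation}\label{eq:low}
a_{(n-1,1)}=-\gamma e^{-\gamma}\,\frac{t+2}{2n},\qquad
a_{(n-2,2)}=\gamma^2e^{-\gamma}\,\frac t{2n},\qquad
a_{(n-2,1,1)}=-\gamma^2e^{-\gamma}\,\frac t{2n}.
\end{equation}
\end{prop}

\begin{proof}
Put $J=2K-x$ and $W=W_N$. By \eqref{eq:moments} and \eqref{eq:a},
\begin{equation}\label{eq:Sigma}
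a_\lambda=\bigl(1+O(n^{-1+o(1)})\bigr)\frac{\gamma^x}{x!}\,d_\alpha\,\bbE\Sigma,\qquad
\Sigma:=\sum_{j=0}^J(-1)^j\binom Wj\Phi_\alpha(N-j).
\end{equation}
If $x>K$, the crude bound $|\bbE\Sigma|\le2e^\gamma M_x\le2^xM_x$ is enough. If $x\le K$, we distinguish three cases.
\begin{itemize}
\item When $W=0$, we have $\Sigma=\Phi_\alpha(N)$.
\item When $1\le W\le J$, the sum $\Sigma$ is a $W$th finite difference, and hence an average of values of $\Phi_\alpha^{(W)}$ on $[N-W,N]$. Cauchy's estimate on discs of radius $n/4$ gives $|\Sigma|\le W!\,(4/n)^WM_x\le4M_x/n$.
\item When $W>J$, each subset of $[W]$ of size at most $J$ lies in one of size $J+1$. So $|\Sigma|\le2^{J+1}\binom W{J+1}M_x$. Since $J\ge K$, this case contributes $n^{-\omega(1)}M_x$ to the expectation, by \eqref{eq:moments}.
\end{itemize}
Thus, for $x\le K$,
\begin{equation}\label{eq:Sigma2}
\bbE\Sigma=\bbP(W_N=0)\,\Phi_\alpha(N)+O(M_x/n).
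\end{equation}
In particular, $|\bbE\Sigma|\le2^xM_x$ for all $1\le x\le2K$. Since $\sum_{\alpha\vdash x}d_\alpha^2=x!\ge(x/e)^x$, equation \eqref{eq:Sigma} bounds the left side of \eqref{eq:levels} by $(C\gamma^2\varepsilon)^x$. This proves \eqref{eq:levels}.

For $x\le2$, write $\varphi=\varphi_N$. Then
\[
\Phi_{(1)}(N)=\varphi(0)-1=-\frac\beta2-\frac1n+O(\varepsilon^2).
\]
Taking the upper sign for $\alpha=(2)$ and the lower sign for $\alpha=(1,1)$,
\[
\Phi_\alpha(N)=(\varphi(0)-1)^2+\varphi(0)\bigl(\varphi(\pm1)-\varphi(0)\bigr)=\pm\beta+O(\varepsilon^2).
\]
Inserting these values and Lemma~\ref{lem:cover} into \eqref{eq:Sigma2} and \eqref{eq:Sigma} gives \eqref{eq:low}.
\end{proof}

\subsection{From deterministic times to the hitting time}

\begin{proof}[Proof of Theorem~\ref{thm:rt}]
The generator of the walk is $-\Theta$, where
\[
\Theta f(\sigma)=\frac1n\sum_{i<j}\bigl(f(\sigma)-f(\sigma(i\ j))\bigr).
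\]
The operator $\Theta$ is self-adjoint and has norm at most $n$ on $L^1$. For $\lambda=(n-x,\alpha)$,
\[
\Theta\chi_\lambda=\theta_\lambda\chi_\lambda,\qquad
\theta_\lambda=\frac{\binom n2-c(\lambda)}n=x-\frac{\binom x2+c(\alpha)}n\in[0,x].
\]

Let $h(\sigma)=n!\,\bbP(X(T)=\sigma,\ t_0<T\le t_1)$. By Lemma~\ref{lem:cover}, $h$ is within $O(n^{-2})$ in $L^1$ of the density of $X(T)$. For any $f$, the process $f(X(t))+\int_0^t\Theta f(X(u))\,du$ is a martingale. Apply optional stopping between the times $(T\vee t_0)\wedge t_1$ and $t_1$, on the event $\{T\le t_1\}$. Since $f$ is arbitrary and $\Theta$ is self-adjoint, this gives
\[
h=g_{t_1}-g_{t_0}+\int_{t_0}^{t_1}\Theta g_t\,dt.
\]
By Lemma~\ref{lem:expansion}, $h$ is within $n^{-\omega(1)}$ in $L^1$ of $\sum_{\lambda_1\ge n-2K}h_\lambda\chi_\lambda$, where
\[
h_\lambda:=a_\lambda(t_1)-a_\lambda(t_0)+\theta_\lambda\int_{t_0}^{t_1}a_\lambda(t)\,dt.
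\]
Comparing total masses shows that $h_{(n)}=1+O(n^{-2})$. By \eqref{eq:levels}, $\theta_\lambda\le x$ and Minkowski's inequality, the terms with $x\ge3$ together have $L^2$ norm at most $n^{-3/2+o(1)}$.

For $x\in\{1,2\}$, we have $\theta_\lambda=x+O(1/n)$, and \eqref{eq:low} shows that the two boundary terms are $O(n^{-3/2+o(1)})$. In the integral, substitute $t=\log n-\log\gamma$ and extend the range of $\gamma$ from $[n^{-2},3\log n]$ to $(0,\infty)$. Recall that $\log n-\Gamma'(1)=H_n+O(1/n)$ and $\Gamma'(2)=1+\Gamma'(1)$. Up to errors $O(n^{-3/2+o(1)})$, we find
\begin{align*}
h_{(n-1,1)}&=-\frac1{2n}\int_0^\infty e^{-\gamma}(\log n-\log\gamma+2)\,d\gamma=-\frac{H_n+2}{2n},\\
h_{(n-2,2)}=-h_{(n-2,1,1)}&=\frac1n\int_0^\infty\gamma e^{-\gamma}(\log n-\log\gamma)\,d\gamma=\frac{H_n-1}n.
\end{align*}
The relevant characters are
\[
\chi_{(n-1,1)}=f_1-1,\qquad
\chi_{(n-2,2)}=\binom{f_1}2-f_1+f_2,\qquad
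\chi_{(n-2,1,1)}=\binom{f_1}2-f_1+1-f_2.
\]
The last two differ by $2f_2-1$, which proves \eqref{eq:rt-density}.

It follows that
\[
\dtv(\cL(X_{\tau_\rt}),U_{\Sn_n})=\frac{\log n}{4n}\,\|4f_2-f_1-1\|_1+O\Bigl(\frac1n\Bigr).
\]
Under $U_{\Sn_n}$, the pair $(f_1,f_2)$ has bounded second moments and is within $O(1/n)$ of $(Z_1,Z_2)$ in total variation \cite{AT}. A maximal coupling and the Cauchy--Schwarz inequality give $\|4f_2-f_1-1\|_1=4C_\rt+O(n^{-1/2})$, which completes the proof.
\end{proof}

\end{document}
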